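\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{On the corner equations of the discrete KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Boll, Petrera and Suris that the corner equations of the dilogarithmic 3-form on the root lattice $Q(A_N)$ are equivalent to the discrete Kadomtsev-Petviashvili (dKP) equation, up to inversion of all fields. The proof uses only three of the ten corner equations of a cell, and its main step is to add three identities. We also show that the analogous statement on the cubic lattice $\Z^N$ is false, and that it becomes true if one equation per 4D~cube is added.
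\end{abstract}

\section{Introduction}

Lobb and Nijhoff \cite{LN} proposed to regard the Lagrangian of an integrable lattice equation as a discrete form on a lattice of higher dimension. This idea grew into the theory of pluri-Lagrangian problems, see \cite{BPS14}. Its basic three-dimensional example is Hirota's dKP equation \cite{H},
\begin{equation}\label{eq:dKP}
x_{ij}x_{k\ell}-x_{ik}x_{j\ell}+x_{i\ell}x_{jk}=0,
\end{equation}
which lives on the octahedra of the root lattice $Q(A_N)$ \cite{ABS}. Lobb, Nijhoff and Quispel \cite{LNQ} found a dilogarithmic 3-form whose Euler-Lagrange equations follow from dKP. Boll, Petrera and Suris \cite{BPS} adapted this 3-form to $Q(A_N)$ and discovered a converse. They decomposed the Euler-Lagrange equations into \emph{corner equations}, which come in groups of ten on certain 4-cells, the \emph{4-ambo-simplices}. Let dKP$^-$ denote equation \eqref{eq:dKP} with every field replaced by its reciprocal. Their main result reads as follows.

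\begin{theo}[{\cite[Theorems 1.3, 3.1, 3.3]{BPS}}]\label{th:main}
Non-zero real fields on a black or white 4-ambo-simplex solve its ten corner equations if and only if dKP holds on all five octahedral facets, or dKP$^{\,-}$ holds on all five.
\end{theo}

The purpose of this note is a simple proof of this theorem. The only earlier proof known to us is the one in \cite{BPS}; the later paper \cite{B} quotes the result, and \cite{N} treats a different Lagrangian, for the potential lattice KP equation. The two proofs compare as follows.
\begin{itemize}
\item In \cite{BPS}, three new variables are substituted into two corner equations, the resulting polynomials are subtracted, and coefficients are compared. The outcome is then propagated over the triangles of the cell. Here, we write three corner equations as $F_a=\pm G_a$ in such a way that the sums $F_a+G_{a+1}$ collapse to two monomials, and we add these three relations. There is no elimination and no propagation, and both colors are treated at once.
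\item The conclusion is stronger: three of the ten corner equations suffice (Theorem~\ref{th:three}).
\item Two of these three do not suffice (Remark~\ref{rem:two}). Hence the comparison of coefficients in \cite{BPS}, which uses only two, leaves a gap. The present proof closes it.
\end{itemize}

The last point matters on the cubic lattice. The analogue of Theorem~\ref{th:main} stated there in \cite[Theorems 1.5, 5.1]{BPS} has to be corrected.

\begin{theo}\label{th:cubic}
For $N\geq4$ there is a nowhere vanishing field on $\Z^N$ which solves the fourteen corner equations of every 4D~cube, but satisfies neither dKP nor dKP$^{\,-}$ on any 3D~cube. The analogue of Theorem~\ref{th:main} holds on a 4D~cube once the single equation \eqref{eq:extra} is added to the corner equations.
\end{theo}

Section~\ref{sec:root} fixes the notation for the root lattice. Section~\ref{sec:dKP} contains the proof of Theorem~\ref{th:main}, followed by the closure relation. Sections~\ref{sec:cubic} and~\ref{sec:dKPcubic} deal with Theorem~\ref{th:cubic}. We take the definitions from \cite{BPS} but assume none of its results. All references to that paper concern its arXiv text.

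\section{The root lattice $Q(A_N)$}\label{sec:root}

Let $N\geq4$, and let $Q(A_N)$ be the set of points of $\Z^{N+1}$ with coordinate sum zero. As in \cite{BPS}, all fields are real and non-zero. Subscripts denote shifts from a base point $n\in\Z^{N+1}$ with the appropriate coordinate sum, for instance $x_{ij}=x(n+e_i+e_j)$, and $T_i$ replaces $n$ by $n+e_i$. For $i<j<k<\ell$, the octahedron $[ijk\ell]$ has the six vertices $x_{ij},\dots,x_{k\ell}$. We call
\[
(p,q,r)=(x_{ij}x_{k\ell},\,-x_{ik}x_{j\ell},\,x_{i\ell}x_{jk})
\]
its \emph{triple}.

A 4-ambo-simplex involves five directions, which we label $1,\dots,5$ in increasing order. Its ten vertices and its five oriented octahedral facets are
\begin{itemize}
\item for the black one: $x_{ab}$, and $[1234]$, $-[1235]$, $[1245]$, $-[1345]$, $[2345]$;
\item for the white one: $x_{abc}$, and $T_5[1234]$, $-T_4[1235]$, $T_3[1245]$, $-T_2[1345]$, $T_1[2345]$.
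\end{itemize}
The other facets are tetrahedra. They carry no equation, and the 3-form vanishes on them.

\begin{defi}[Array]
An \emph{array} is a real skew-symmetric $5\times5$ matrix $X$ with non-zero off-diagonal entries. For distinct indices $a,b,c,d$, in any order, its \emph{triple} is
\[
\tau_{abcd}:=(X_{ab}X_{cd},\,-X_{ac}X_{bd},\,X_{ad}X_{bc}).
\]
\end{defi}

The fields on a 4-ambo-simplex form an array: for $a<b$ and $\{a,b,c,d,e\}=\{1,\dots,5\}$, put $X_{ab}=x_{ab}$ in the black case and $X_{ab}=x_{cde}$ in the white case. In both cases, the facet with directions $a<b<c<d$ has the triple $\tau_{abcd}$. In the white case this holds because $X_{ab}X_{cd}=x_{abe}x_{cde}$, and likewise for the other two products. So the colors need not be distinguished any further.

We will use three operations on arrays. \emph{Inversion} replaces each off-diagonal entry by its reciprocal. \emph{Rescaling} $X_{ab}\mapsto t_at_bX_{ab}$, with $t_a\neq0$, multiplies each triple by a non-zero number. \emph{Permutations} of indices act as follows: if $\tau_{abcd}=(p,q,r)$, then
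\begin{equation}\label{eq:perm}
\tau_{bacd}=\tau_{abdc}=-(p,r,q),\qquad \tau_{acbd}=-(q,p,r),\qquad \tau_{cdab}=(p,q,r).
\end{equation}

\section{The dKP equation on $Q(A_N)$}\label{sec:dKP}

In terms of the triple of an octahedron, the two equations are
\[
\text{dKP:}\quad p+q+r=0,\qquad\qquad \text{dKP$^-$:}\quad p^{-1}+q^{-1}+r^{-1}=0.
\]
They exclude each other, since together they give $p^2+q^2+r^2=0$. We say that an array satisfies one of them if all its triples do. The 3-form of \cite{BPS} takes on the octahedron the value
\[
L(p,q,r):=\tfrac12\bigl(\Lambda(-p/q)+\Lambda(-q/r)+\Lambda(-r/p)\bigr),
\]
where
\[
\Lambda(z):=\lambda(z)-\lambda(1/z),\qquad \lambda(z):=-\int_0^z\frac{\log|1-t|}{t}\,dt.
\]
The action on the boundary of a 4-ambo-simplex is therefore
\[
S(X):=L(\tau_{1234})-L(\tau_{1235})+L(\tau_{1245})-L(\tau_{1345})+L(\tau_{2345}),
\]
and the \emph{corner equations} are the ten equations $\partial S/\partial X_{ab}=0$, $a<b$.

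To write them down, put $f_{abcd}:=(p+r)/(p+q)$, where $(p,q,r)=\tau_{abcd}$. By \eqref{eq:perm},
\begin{equation}\label{eq:f}
f_{bacd}=f_{abdc}=1/f_{abcd},\qquad f_{cdab}=f_{abcd}.
\end{equation}
For an even permutation $(a,b,c,d,e)$ of $(1,\dots,5)$, let
\[
E_{ab}=E_{ba}:=f_{abcd}\,f_{abde}\,f_{abec}.
\]
These are the quantities $E$ of \cite{BPS}. They are invariant under rescaling. The facts in the next lemma also appear in \cite{BPS}; we derive all three from one observation.

\begin{lemma}\label{lem:E}\leavevmode
\begin{enumerate}
\item[(a)] $X_{ab}\,\partial S/\partial X_{ab}=\log|E_{ab}|$, provided the six binomials in $E_{ab}$ are non-zero.
\item[(b)] Inversion changes the sign of every $E_{ab}$.
\item[(c)] If $X$ satisfies dKP, then every $E_{ab}=-1$. If $X$ satisfies dKP$^{\,-}$, then every $E_{ab}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratios $q/r$ of the triples $\tau_{abcd}$, $\tau_{abde}$, $\tau_{abec}$ have the product
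\begin{equation}\label{eq:prod}
\Bigl(-\frac{X_{ac}X_{bd}}{X_{ad}X_{bc}}\Bigr)
\Bigl(-\frac{X_{ad}X_{be}}{X_{ae}X_{bd}}\Bigr)
\Bigl(-\frac{X_{ae}X_{bc}}{X_{ac}X_{be}}\Bigr)=-1.
\end{equation}
Inversion multiplies $f$ by $q/r$, which gives (b). On solutions of dKP we have $f=q/r$, which together with (b) gives (c).

By \eqref{eq:perm} and $\Lambda(1/z)=-\Lambda(z)$, the value $L(\tau_{abcd})$ is alternating in the indices. Hence $S$ is invariant under even permutations, and its terms containing $X_{ab}$ are $L(\tau_{abcd})+L(\tau_{abde})+L(\tau_{abec})$. In each of them, $X_{ab}$ occurs only as a factor of $p$. From $z\Lambda'(z)=-\log\bigl((1-z)^2/|z|\bigr)$ we get
\[
p\,\frac{\partial L}{\partial p}=\log\Bigl|\frac{p+r}{p+q}\Bigr|+\frac12\log\Bigl|\frac qr\Bigr|.
\]
Summing over the three triples and using \eqref{eq:prod} gives (a).
\end{proof}

Thus the corner equations read $E_{ab}=\pm1$, which is the form in which they are studied in \cite{BPS}. Such an equation includes the requirement that $E_{ab}$ is defined, so its six binomials are non-zero. The proof below divides by nothing but these binomials and the fields.

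\begin{theo}\label{th:three}
An array with $E_{12},E_{23},E_{31}\in\{1,-1\}$ satisfies dKP or dKP$^{\,-}$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:E}(b) we may assume, after an inversion if necessary, that
\begin{equation}\label{eq:hyp}
E_{12},E_{23},E_{31}\in\{1,-1\},\qquad E_{12}E_{23}E_{31}=-1.
\end{equation}
We show that \eqref{eq:hyp} implies dKP. Rescale so that $X_{15}=X_{25}=X_{35}=X_{45}=1$. Let $(a,b,c)$ run through the cyclic permutations of $(1,2,3)$, and put $u_a:=X_{a4}$, $w_a:=X_{bc}$. Then
\[
\tau_{abc4}=(u_cw_c,\,u_bw_b,\,u_aw_a),\qquad
\tau_{abc5}=(w_c,\,w_b,\,w_a),\qquad
\tau_{ab45}=(w_c,\,-u_a,\,u_b).
\]
Hence $E_{ab}=f_{abc4}f_{ab45}/f_{abc5}=F_c/G_c$, where
\[
F_c:=\rho_b\,(w_c+u_b),\qquad G_c:=\rho_a\,(w_c-u_a),\qquad
\rho_c:=\frac{u_aw_a+u_bw_b}{w_a+w_b}.
\]
The point of this notation is that $F_a+G_b=\rho_c(w_a+u_c)+\rho_c(w_b-u_c)=\rho_c(w_a+w_b)$. So we have the three identities
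\begin{equation}\label{eq:key}
\begin{aligned}
F_a+G_b&=u_aw_a+u_bw_b,\\
F_b+G_c&=u_bw_b+u_cw_c,\\
F_c+G_a&=u_cw_c+u_aw_a.
\end{aligned}
\end{equation}

By \eqref{eq:hyp}, either one or all three of the quotients $F/G$ equal $-1$. Suppose that $F_a=G_a$, $F_b=G_b$, $F_c=-G_c$. Subtracting the first line of \eqref{eq:key} from the sum of the other two gives $0=2u_cw_c$, which is impossible. So all three quotients equal $-1$, and the sum of the three lines gives
\[
u_1w_1+u_2w_2+u_3w_3=0.
\]
Thus, for every array, \eqref{eq:hyp} implies dKP for $\tau_{1234}$. By \eqref{eq:f}, exchanging the indices $4$ and $5$ replaces $E_{12},E_{23},E_{31}$ by their reciprocals, and so preserves \eqref{eq:hyp}. Therefore dKP holds for $\tau_{1235}$ as well:
\[
w_1+w_2+w_3=0.
\]

The last two equations give $\rho_c=u_c$, so that $F_c+G_c=0$ becomes
\[
(u_a+u_b)(w_c-u_a+u_b)=0.
\]
The numbers $u_1,u_2,u_3$ are distinct, since $u_a=u_b$ would give $2u_aw_c=0$. So at most one of the three sums $u_a+u_b$ vanishes, and at least two of the three numbers $w_c-u_a+u_b$ vanish. These three numbers add up to $w_1+w_2+w_3=0$, so all of them vanish. This is dKP for the three remaining triples $\tau_{ab45}$.
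\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
One direction is Theorem~\ref{th:three}, and the other is Lemma~\ref{lem:E}(c).
\end{proof}

Lemma~\ref{lem:E}(c) also identifies the two branches, as in \cite[Theorems 3.1, 3.3]{BPS}: on a solution the ten quantities $E_{ab}$ coincide, the value $-1$ is equivalent to dKP, and the value $1$ is equivalent to dKP$^-$. The branch cannot change from cell to cell.

\begin{cor}
A field on $Q(A_N)$, $N\geq4$, solves all corner equations if and only if it satisfies dKP on every octahedron or dKP$^{\,-}$ on every octahedron.
\end{cor}

\begin{proof}
Passing between facets of a black 4-ambo-simplex replaces one direction of an octahedron and keeps its base point. Passing between facets of a white one moves the base point by some $e_a-e_b$. Any two octahedra are joined by a sequence of such steps. Now use Theorem~\ref{th:main} and the fact that dKP and dKP$^-$ exclude each other.
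\end{proof}

For completeness we deduce the closure relation. The method and the special solution are those of \cite[Theorem 3.2]{BPS}. The sign factor is absent there; it arises because the set of real solutions with non-zero fields is disconnected.

\begin{theo}[Closure relation]\label{th:closure}
On every solution of the corner equations,
\[
S(X)=\mp\frac{\pi^2}{4}\,\sgn\prod_{a<b}X_{ab},
\]
with the upper sign for dKP and the lower sign for dKP$^{\,-}$.
\end{theo}

\begin{proof}
Inversion changes the sign of $S$, so it is enough to consider dKP. Rescaling changes neither side, so let $X_{a5}=1$ for $a\leq4$. The solutions of dKP are then the arrays with $X_{ab}=u_a-u_b$ for $a,b\leq4$, where $u_1,\dots,u_4$ are distinct. Both sides are alternating functions of $u_1,\dots,u_4$. Both are constant on the convex region $u_1>\dots>u_4$, the left one because the gradient of $S$ vanishes on solutions. It remains to check one solution with $X_{ab}>0$ for $a<b$.

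Let $\varphi=(1+\sqrt5)/2$. Take $X_{12}=X_{23}=X_{34}=X_{45}=X_{15}=1$, and $X_{ab}=\varphi$ for the other pairs $a<b$. We use the classical formulas \cite{L}
\begin{gather*}
\lambda(z)+\lambda(-z)=\tfrac12\lambda(z^2),\qquad
\lambda(z)+\lambda(1/z)=\tfrac{\pi^2}{3}-\tfrac12\log^2z\qquad(z>0),\\
\lambda(\varphi^{-2})=\tfrac{\pi^2}{15}-\log^2\varphi.
\end{gather*}
They show that each of the five signed terms of $S$ equals
\[
L(1,-\varphi^2,\varphi)=\tfrac12\bigl(\Lambda(\varphi^{-2})+\Lambda(\varphi)+\Lambda(-\varphi)\bigr)
=\tfrac14\Lambda(\varphi^{-2})=-\tfrac{\pi^2}{20}.\qedhere
\]
\end{proof}

\section{The cubic lattice $\Z^N$}\label{sec:cubic}

To a 3D~cube $\{abc\}$ of $\Z^N$ with directions $a<b<c$ we assign the triple
\[
(x_ax_{bc},\,-x_bx_{ac},\,x_cx_{ab}).
\]
Label the directions of a 4D~cube by $2,3,4,5$ in increasing order, and keep $1$ as an auxiliary index. The oriented facets of the cube are
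\[
\{234\},\ -\{235\},\ \{245\},\ -\{345\},\qquad
-T_5\{234\},\ T_4\{235\},\ -T_3\{245\},\ T_2\{345\}.
\]
As explained in \cite[Section 4]{BPS}, the cube contains a black and a white 4-ambo-simplex with a common octahedron. In our notation they are the arrays $X$ and $Y$ with
\[
X_{1a}=x_a,\qquad Y_{1a}=x_{bcd},\qquad\text{and}\qquad X_{ab}=x_{ab},\qquad Y_{ab}=x_{cd}\quad\text{for } a<b,
\]
where $\{a,b,c,d\}=\{2,3,4,5\}$. The facets $\{abc\}$ and $T_d\{abc\}$ have the triples $\tau_{1abc}(X)$ and $\tau_{1abc}(Y)$, respectively. The remaining triple is shared: $\tau_{2345}(X)=\tau_{2345}(Y)$.

\section{The dKP equation on $\Z^N$}\label{sec:dKPcubic}

The equations dKP and dKP$^-$ and the 3-form on a 3D~cube are defined through its triple, as in Section~\ref{sec:dKP}. The action on the boundary of a 4D~cube is then $S(X)-S(Y)$, because the terms $L(\tau_{2345})$ cancel. By Lemma~\ref{lem:E}(a), the fourteen corner equations, at the vertices $x_a$, $x_{bcd}$ and $x_{ab}$, are
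\begin{equation}\label{eq:cube}
|E_{1a}(X)|=1,\qquad |E_{1a}(Y)|=1,\qquad |E_{ab}(X)|=|E_{cd}(Y)|.
\end{equation}
Here $(a,b,c,d)$ is an even permutation of $(2,3,4,5)$, and the common factor $f_{abcd}(X)=f_{cdab}(Y)$ cancels from the last equation. Theorem~\ref{th:cubic} consists of the following two statements.

\begin{theo}\label{th:counter}
Let $\theta_1,\dots,\theta_N$ be distinct real numbers, and let $\gamma_{ab}:=\tanh(\theta_a-\theta_b)$. The field
\[
x(n):=\prod_{a<b}\gamma_{ab}^{\,n_an_b},\qquad n\in\Z^N,
\]
solves \eqref{eq:cube} on every 4D~cube. It satisfies neither dKP nor dKP$^{\,-}$ on any 3D~cube.
\end{theo}

\begin{proof}
At every base point, $x\,x_{ab}=\gamma_{ab}x_ax_b$ for $a<b$. So the triple of every 3D~cube with directions $a<b<c$ is proportional to $(p,q,r)=(\gamma_{bc},\gamma_{ca},\gamma_{ab})$. Write $\theta_{ab}=\theta_a-\theta_b$. Expanding $\sinh$ and $\cosh$ of $\theta_{bc}+\theta_{ca}+\theta_{ab}=0$ gives
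\[
p+q+r=-pqr\neq0,\qquad
pq+qr+rp=\frac{1}{\cosh\theta_{bc}\cosh\theta_{ca}\cosh\theta_{ab}}-1\neq0.
\]
This proves the second claim.

Now consider a 4D~cube, with directions relabeled as in Section~\ref{sec:cubic}. By \eqref{eq:perm}, the triple $\tau_{1abc}$ is proportional to $(\gamma_{bc},\gamma_{ca},\gamma_{ab})$ for every order of $a,b,c$, both for $X$ and for $Y$. Put $s_{ab}:=\sinh2\theta_{ab}$. The formula $\tanh\alpha+\tanh\beta=\sinh(\alpha+\beta)/(\cosh\alpha\cosh\beta)$ yields, for both arrays,
\[
f_{1abc}=\frac{\gamma_{bc}+\gamma_{ab}}{\gamma_{bc}+\gamma_{ca}}=-\frac{s_{ac}}{s_{ab}}.
\]
Together with \eqref{eq:f}, this gives
\[
E_{1a}=f_{1abc}f_{1acd}f_{1adb}=-1,\qquad
\frac{E_{ab}}{f_{abcd}}=f_{abd1}f_{ab1c}=f_{1dba}f_{1cab}=\frac{s_{ad}\,s_{bc}}{s_{ac}\,s_{bd}}.
\]
The last expression is invariant under the exchange $(a,b)\leftrightarrow(c,d)$. Hence \eqref{eq:cube} holds.
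\end{proof}

The field in Theorem~\ref{th:counter} is a familiar one. Up to a gauge transformation it is the constant solution of Miwa's discrete BKP equation \cite{M}, which here takes the form $x_ax_{bc}-x_bx_{ac}+x_cx_{ab}=x\,x_{abc}$.

\begin{rem}\label{rem:two}
For $(e^{2\theta_2},\dots,e^{2\theta_5})=(4,3,2,1)$ and the base point $n=0$, the array $X$ has $X_{1a}=1$ and
\[
(X_{23},X_{24},X_{25},X_{34},X_{35},X_{45})=\bigl(\tfrac17,\tfrac13,\tfrac35,\tfrac15,\tfrac12,\tfrac13\bigr).
\]
Here $E_{12}=E_{13}=-1$, while $E_{23}=-11/10$. By symmetry, none of the three equations in Theorem~\ref{th:three} can be omitted.
\end{rem}

\begin{theo}\label{th:repair}
Non-zero fields on a 4D~cube solve \eqref{eq:cube} together with
\begin{equation}\label{eq:extra}
|E_{23}(X)|=1
\end{equation}
if and only if dKP holds on all eight facets, or dKP$^{\,-}$ holds on all eight.
\end{theo}

\begin{proof}
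Equations \eqref{eq:cube} and \eqref{eq:extra} give $|E_{45}(Y)|=1$. Apply Theorem~\ref{th:three} to $X$, and to $Y$ with the indices in the order $(4,5,1,2,3)$. Each of the two arrays satisfies dKP or dKP$^-$. They satisfy the same one, because they share a triple.

Conversely, suppose that dKP holds on the eight facets. Let $P_{abcd}$ be the sum of the entries of $\tau_{abcd}$. The identity
\[
X_{12}P_{2345}=X_{23}P_{1245}-X_{24}P_{1235}+X_{25}P_{1234}
\]
shows that the shared triple satisfies dKP too. By Lemma~\ref{lem:E}(c), all quantities $E$ of both arrays equal $-1$. The case of dKP$^-$ follows by inversion.
\end{proof}

On these solutions, Theorem~\ref{th:closure} shows that $S(X)-S(Y)$ vanishes if the product of the eight fields $x_a$, $x_{abc}$ is positive, and equals $\pm\pi^2/2$ otherwise.

\section{Conclusion}

On the root lattice, the equivalence of the corner equations with dKP and dKP$^-$ comes down to the three identities \eqref{eq:key}. They require the corner equations at three vertices $X_{ab}$, $X_{bc}$, $X_{ca}$ of one 4-ambo-simplex. A 4D~cube supplies at most two of these, the third one entering only in combination with an equation of the neighboring 4-ambo-simplex. This is why the two lattices behave differently.

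We have not determined all solutions of the cubic corner equations \eqref{eq:cube}, nor the value of the action on them. In view of Theorem~\ref{th:counter}, it would be interesting to know their precise relation to the discrete BKP equation.

\end{document}
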